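\documentclass{amsart}
\usepackage[left=3cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\GG{G}
\DeclareMathOperator\E{E}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\St{St}
\DeclareMathOperator\Fr{Fr}
\newcommand\FF{\mathbb F_2}
\newcommand\Lg{\Lambda_{\mathrm{lg}}}
\newcommand\Sh{\Lambda_{\mathrm{sh}}}
\let\ph\varphi
\let\eps\varepsilon
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Subring subgroups in characteristic 2]
{An elementary proof of the sandwich classification of subring subgroups
for types $B_l$ and $C_l$ in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

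\keywords{Chevalley groups, intermediate subgroups, admissible pairs,
decomposition of unipotents, Steinberg group}

\begin{abstract}
Let $K\subseteq R$ be commutative rings of characteristic 2 and let $\Phi=B_l$ or $C_l$, $l\ge3$.
Ya.~N.~Nuzhin and A.~V.~Stepanov proved that the subgroups between $\E_P(\Phi,K)$ and $\GG_P(\Phi,R)$
fall into sandwiches indexed by admissible pairs, and that the same is true in the Steinberg
group of type~$C_l$. We give a short self-contained proof of their theorem, including the symplectic
case of A.~Bak and A.~V.~Stepanov on which it rests. It uses neither localization, nor normality of
elementary subgroups, nor nilpotency of $K_1$. These are replaced by the expansion of a $3\times3$
determinant and a faithfully flat extension of the ring.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K\subseteq R$ be commutative rings with the same unit, $\GG_P(\Phi,R)$ the Chevalley group with
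root system $\Phi$ and weight lattice $P$, and $\E_P(\Phi,K)$ the elementary subgroup over $K$.
This article is concerned with the groups lying between these two. One looks for a
\emph{sandwich classification}: each intermediate group should contain and normalize exactly one
group from an explicit list. For algebraic field extensions such a classification is due to
Ya.~N.~Nuzhin~\cite{Nuzhin,Nuzhin13}. For arbitrary rings with $1/2\in K$ and doubly laced $\Phi$
it is due to A.~V.~Stepanov~\cite{StepStandard}, and the list consists of the elementary groups over
intermediate rings.

From now on $2=0$ in $R$, $\Phi=B_l$ or $C_l$, and $l\ge3$. Long and short roots can then carry
different sets of parameters. A pair $\Lambda=(\Lg,\Sh)$ of additive subgroups of $R$ is
\emph{admissible of type} $\Phi$ if
\begin{enumerate}
\item $\Lg\subseteq\Sh$;
\item $t^2\Lg\subseteq\Lg$ and $t\Lg\subseteq\Sh$ for all $t\in\Sh$;\footnote{%
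The second inclusion is automatic for $C_l$. For $B_l$ it is missing from the list AP1--AP4
in~\cite{NS}, but it is one of the carpet conditions and is treated as part of the definition
in~\cite[Proposition~7.2]{NS}.}
\item $\Lg$ is a subring (with $1$) if $\Phi=B_l$, and $\Sh$ is a subring if $\Phi=C_l$.
\end{enumerate}
The long root elements with parameters in $\Lg$ and the short ones with parameters in $\Sh$ generate
a group $\E_P(\Phi,\Lambda)$. The main theorem of Nuzhin and Stepanov~\cite[Theorem~4.1]{NS} says that
these groups form the required list, for every $P$, and that the analogous statement holds in the
Steinberg group $\St(C_l,R)$. It is Theorem~\ref{main} below.

The proof in~\cite{NS} starts from the case of $\Sp_{2l}$, settled by A.~Bak and
A.~V.~Stepanov~\cite{BS}. That case depends on the normality theorem of A.~Bak and
N.~A.~Vavilov~\cite{BV} and on R.~Hazrat's theorem~\cite{Hazrat} on the nilpotent structure of
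unitary~$K_1$, which is proved by localization and completion. The passage to the other groups uses
this nilpotent structure once more. It also uses G.~Taddei's normality theorem~\cite{Taddei}, the
description of $K_2$ of a field, and a series of lemmas on the behaviour of sandwiches under
epimorphisms and extensions. The Steinberg group requires A.~Lavrenov's theorem~\cite{Lav} on the
centrality of~$K_2$.

We assume none of these results. Our prerequisites are textbook facts on Chevalley groups and their
natural representations, and on quotient maps of affine group schemes over a field. The proof is
shorter for three reasons.

First, for $\Sp_{2l}$ we avoid studying the normalizer of $\E(C_l,\Lambda)$. We keep the elementary
part of~\cite{BS}: Lemmas~\ref{separate}--\ref{level}, \ref{radical} and~\ref{parabolic} are versions
of lemmas from \S\S3, 5 and~6 there, and are proved again here. We also keep the argument
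of~\cite{StepStandard,BS} with an identity with constants, which goes back to~\cite{GolMikh,Gordeev}.
But we apply it to a larger group than the normalizer, for which the step that needed nilpotency of
$K_1$ is immediate. The proof is then finished by decomposition of unipotents, a method of
Stepanov and Vavilov~\cite{SV}, and the expansion of a determinant.

Second, in~\cite{NS} the ring is enlarged so that the image of a symplectic group covers the
elementary subgroup. We enlarge it so that the image contains any given element of $\GG_P(\Phi,R)$.
After that no transfer lemmas are needed.

Third, we prove the centrality of $K_2$ in the case at hand. The plan, an equivariant lifting of
transvections, is that of W.~van~der~Kallen~\cite{vdK} and Lavrenov~\cite{Lav}. We carry it out modulo
a central subgroup, where the necessary relations can be checked on matrices.

Notation is fixed in~\S\ref{sec:notation}, and \S\ref{sec:level} collects the consequences of the
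commutator formula. The core of the article is~\S\ref{sec:Sp}, on the symplectic group.
Sections~\ref{sec:isogeny} and~\ref{sec:St} relate this group to the other Chevalley groups and to the
Steinberg group; a reader who is content to quote~\cite{Lav}, as is done in~\cite{NS}, may
skip~\S\ref{sec:St}. The theorem is stated and proved in~\S\ref{sec:main}.

\section{Notation}\label{sec:notation}

We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Throughout, $R$ is a nonzero commutative
$\FF$-algebra. The weight lattice is arbitrary and is left out of the notation.

Indices run over $\pm1,\dots,\pm l$, and $\eps_{-i}=-\eps_i$. For $i\ne\pm j$ the root elements of the
root $\eps_i+\eps_j$ are denoted by $x_{ij}(a)=x_{ji}(a)$. Those of $\eps_i\in B_l$ or
$2\eps_i\in C_l$ are denoted by $x_i(a)$. Since $2=0$, root elements of nonopposite roots commute,
apart from the following cases:
\begin{align}
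[x_{ij}(a),x_{-j,k}(b)]&=x_{ik}(ab)\qquad(i\ne\pm k),\label{R1}\\
[x_j(a),x_{i,-j}(b)]&=
\begin{cases}
x_{ij}(a^2b)\,x_i(ab),&\Phi=B_l,\\
x_{ij}(ab)\,x_i(ab^2),&\Phi=C_l.
\end{cases}\label{R2}
\end{align}
Together with additivity in the parameter, these relations define $\St(\Phi,R)$. We use the same
symbols for its generators and define its subgroup $\St(\Phi,\Lambda)$ in the same way as
$\E(\Phi,\Lambda)$. The kernel of $\pi\colon\St(\Phi,R)\to\GG_{\mathrm{sc}}(\Phi,R)$ is $K_2(\Phi,R)$.

In each of the groups $\GG(\Phi,R)$ and $\St(\Phi,R)$, let $D$ be the subgroup generated by all
$x_\alpha(1)$. It contains representatives of the Weyl group, so $x_\alpha(a)$ and $x_\beta(a)$ are
conjugate under $D$ whenever $\alpha$ and $\beta$ have the same length. We use this without comment.

Let $V=R^{2l}$ have the basis $e_i$, the quadratic form $q(v)=\sum_{i>0}v_iv_{-i}$, and the alternating
form $(u,v)=\sum_iu_iv_{-i}$. The isometry group of the latter is
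$\Sp_{2l}(R)=\GG_{\mathrm{sc}}(C_l,R)$. It contains the maps
$$
t_u(a)\colon w\mapsto w+a(u,w)u,\qquad
s(u,v)\colon w\mapsto w+(v,w)u+(u,w)v\quad\text{for }(u,v)=0,
$$
and its root elements are $x_i(a)=t_{e_i}(a)$ and $x_{ij}(a)=s(e_i,ae_j)$. Conjugation by
$g\in\Sp_{2l}(R)$ replaces $u,v$ by $gu,gv$. For $v$ and $w$ orthogonal to $u$ we have
$s(u,av)=s(v,au)$ and
\begin{align}
s(u,v)\,s(u,w)&=s(u,v+w)\,t_u\bigl((v,w)\bigr),\label{ss}\\
t_{u+v}(a)&=t_u(a)\,t_v(a)\,s(u,av).\label{tt}
\end{align}

Every group $\GG(B_l,R)$ acts, through the adjoint group $\SO_{2l+1}(R)$, on $V\oplus Re_0$ with the
quadratic form $q(v)+v_0^2$. The root elements fix $e_0$. On $V$ the element $x_{ij}(a)$ acts as
above, and
\begin{equation}\label{orth}
x_i(a)v=v+v_{-i}(a^2e_i+ae_0).
\end{equation}

\section{Level of a subgroup}\label{sec:level}

The first two lemmas use only the relations, so they hold in $\St(\Phi,R)$ as well as in
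$\GG(\Phi,R)$.

\begin{lem}\label{separate}
If a subgroup $X$ is normalized by $D$ and contains $x_{ij}(a)x_i(b)$, then it contains both factors.
\end{lem}

\begin{proof}
For $k\ne\pm i,\pm j$ it contains $[x_{ij}(a)x_i(b),\,x_{-j,k}(1)]=x_{ik}(a)$, and hence $x_{ij}(a)$.
\end{proof}

\begin{lem}\label{closure}
Let $\Lambda$ be an admissible pair with $1\in\Lg$, and let $F=\E(\Phi,\Lambda)$ or
$\St(\Phi,\Lambda)$. A subgroup $X$ that is normalized by $F$ and contains $x_{12}(1)$ contains $F$.
In particular, $F$ is perfect.
\end{lem}

\begin{proof}
Since $D\le F$, the group $X$ contains all $x_{ij}(1)$. By~\eqref{R1} it contains the generators
$x_{ij}(a)$ of $F$. By~\eqref{R2} with $b=1$ and Lemma~\ref{separate} it contains the generators
$x_i(a)$. By~\eqref{R1} this applies to $X=[F,F]$.
\end{proof}

Let $D\le H\le\GG(\Phi,R)$. The additive group $\{a\in R\mid x_\alpha(a)\in H\}$ depends only on the
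length of $\alpha$. The resulting pair $\Lambda=(\Lg,\Sh)$ is the \emph{level} of $H$.

\begin{lem}\label{level}
The level of $H$ is an admissible pair, and $1\in\Lg$.
\end{lem}

\begin{proof}
Both components contain $1$. By~\eqref{R1} the parameters of the elements $x_{ij}(a)\in H$ form a
ring. By~\eqref{R2} and Lemma~\ref{separate}, $t^2\Lg\subseteq\Lg$ and $t\Lg\subseteq\Sh$ for
$t\in\Sh$. Taking $t=1$ gives $\Lg\subseteq\Sh$.
\end{proof}

The next lemma is needed only for uniqueness.

\begin{lem}\label{closed}
Let $\Lambda$ be any admissible pair and $x_\alpha(a)\in\E(\Phi,\Lambda)$. Then $a\in\Lg$ if $\alpha$
is long, and $a\in\Sh$ if $\alpha$ is short.
\end{lem}

\begin{proof}
The generators of $\E(B_l,\Lambda)$ preserve the set $\sum_i\Lg e_i+\Sh e_0$. It suffices to apply
$x_{ij}(a)$ or $x_i(a)$ to its element $e_{-i}$.

The generators of $\E_{\mathrm{sc}}(C_l,\Lambda)$ preserve the set
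$M=\{v\in\sum_i\Sh e_i\mid q(v)\in\Lg\}$, because $x_{ij}(b)$ preserves $q(v)$ and $x_i(b)$ adds
$bv_{-i}^2$ to it. The kernel of $\Sp_{2l}(R)\to\GG(C_l,R)$ consists of scalars, so
$\zeta x_\alpha(a)$ preserves $M$ for some $\zeta\in R$ with $\zeta^2=1$. Apply it to $e_{-i}$.
For $x_\alpha=x_{ij}$ we get $\zeta(e_{-i}+ae_j)\in M$, whence $a=\zeta\cdot\zeta a\in\Sh$.
For $x_\alpha=x_i$ we get $a=q\bigl(\zeta(e_{-i}+ae_i)\bigr)\in\Lg$.
\end{proof}

\section{Symplectic group}\label{sec:Sp}

In this section $D\le H\le\Sp_{2l}(R)$. We let $\Lambda$ be the level of $H$ and put
$$
F=\E(C_l,\Lambda),\qquad S=\Sh.
$$
Thus $S$ is a ring and $D\le F\le H\cap\Sp_{2l}(S)$. The group $D=\Sp_{2l}(\FF)$ is nonabelian
simple. Its additive span contains all matrix units, since $x_1(1)-1$ is a matrix unit and the
permutation matrices in $D$ are transitive on the basis.

The products
\begin{equation}\label{U}
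u=x_k(b)\prod_{j\ne\pm k}x_{kj}(a_j)\qquad(b,a_j\in R)
\end{equation}
form an \emph{abelian} group $U_k$. The stabilizer of $e_k$ is the semidirect product of its normal
subgroup $U_k$ and the stabilizer of the pair $e_k,e_{-k}$. By~\eqref{ss}, if $(e_k,w)=0$, then
$s(e_k,w)$ has the form~\eqref{U} with $a_j=w_j$.

\begin{lem}\label{radical}
Let $X$ be a subgroup normalized by $D$ and let $u\in U_k$. If $[u,d]\in X$ for all $d\in D$, in
particular if $u\in X$, then all the factors in~\eqref{U} belong to $X$.
\end{lem}

\begin{proof}
The element $x_{-j}(1)$ commutes with all the factors except $x_{kj}(a_j)$. Hence $X$ contains
$[x_{-j}(1),u]=x_{k,-j}(a_j)x_k(a_j^2)$, and $x_{kj}(a_j)\in X$ by Lemma~\ref{separate}.
Now $x_k(b)\in Xu$, so the commutators of $x_k(b)$ with elements of $D$ lie in $X$ too. One of them is
$[x_k(b),x_{j,-k}(1)]=x_{jk}(b)x_j(b)$. Lemma~\ref{separate} gives $x_j(b)\in X$, and so $x_k(b)\in X$.
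\end{proof}

\begin{lem}\label{parabolic}
If $y\in H$ fixes a vector of the orbit $De_1$, for instance some $e_k$, then $y$ normalizes $F$.
\end{lem}

\begin{proof}
The groups $H\cap U_1$ and $H\cap U_{-1}$ lie in $F$ by Lemma~\ref{radical}. They generate $F$, since
for $i,j\ne\pm1$
\begin{equation}\label{gen}
x_{ij}(a)=[x_{i1}(a),x_{-1,j}(1)],\qquad x_i(a)=x_{i1}(a)\,[x_1(a),x_{i,-1}(1)].
\end{equation}
We may assume that $ye_1=e_1$. Write $y=um$, where $u\in U_1$ and $m$ fixes $e_1$ and $e_{-1}$.
As $U_1$ is abelian, $m$ acts on it in the same way as $y$, and so normalizes $H\cap U_1$. Moreover,
$m$ commutes with the element of $D$ that interchanges $e_1$ and $e_{-1}$ and fixes the other basis
vectors. Therefore $m$ also normalizes $H\cap U_{-1}$, and hence $F$. It follows that
${}^uD\le{}^uF={}^yF\le H$. By Lemma~\ref{radical} with $X=H$ we get $u\in F$.
\end{proof}

\begin{lem}\label{entries}
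The product of any two entries of a matrix $g\in H$ belongs to $S$.
\end{lem}

\begin{proof}
Let $N$ be the set of all matrices in $\Sp_{2l}(R)$ with this property. The entries of $g^{-1}$ are
those of $g$, rearranged. Hence $N$ is a group, and matrix multiplication shows that
$[N,N]\le\Sp_{2l}(S)\le N$ (compare~\cite[\S4]{BS}). For every $g\in\Sp_{2l}(R)$,
\begin{equation}\label{transp}
{}^gD\le N\quad\Longrightarrow\quad g\in N.
\end{equation}
Indeed, the perfect group ${}^gD$ then lies in $\Sp_{2l}(S)$. So $g$ conjugates all matrix units to
matrices over~$S$, which means that all products $g_{ij}(g^{-1})_{km}$ are in $S$.

Let $h\in H$ be conjugate to $x_{12}(1)$, so that $h=s(u,v)$ for some $u,v$. For $e\in De_1$ we have
$(he,e)=2(u,e)(v,e)=0$. Thus ${}^ht_e(1)=t_{he}(1)\in H$ fixes $e$. It normalizes $F$ by
Lemma~\ref{parabolic}, and therefore lies in $N$ by~\eqref{transp}. The elements $t_e(1)$ generate $D$,
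so ${}^hD\le N$ and $h\in N$.

Finally, $D$ is also generated by conjugates of $x_{12}(1)$. For $g\in H$ this gives ${}^gD\le N$,
and $g\in N$.
\end{proof}

\begin{prop}\label{Sp}
The group $F$ is normal in $H$.
\end{prop}

\begin{proof}
For $u,v,w\in V$ let $\Delta(u,v,w)$ be the $3\times3$ determinant formed by their coordinates with
indices $-1,-2,-3$. Put
$$
z(u)=x_{12}(u_{-3})\,x_{23}(u_{-1})\,x_{31}(u_{-2}).
$$
The three factors commute and fix $e_1,e_2,e_3$. As there are no signs in characteristic 2,
$$
z(u+v)=z(u)z(v),\qquad \bigl(z(u)v-v,\,w\bigr)=\Delta(u,v,w).
$$

Fix $g\in H$, and put $X={}^gF\le H$ and $f_k=g^{-1}e_k$, so that $e_j=\sum_kg_{kj}f_k$.
If $c$ is an entry of $g$, then the coordinates of $cf_k$ lie in $S$ by Lemma~\ref{entries}.
Hence $y_k(c)={}^gz(cf_k)$ belongs to $X$. We have
\begin{equation}\label{y}
\bigl(y_k(c)e_j-e_j,\,e_i\bigr)=c\,\Delta(f_k,f_j,f_i).
\end{equation}
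In particular $y_k(c)$ fixes $e_k$, and normalizes $F$ by Lemma~\ref{parabolic}. Therefore so does
$$
{}^gx_{12}(1)={}^gz(e_{-3})=\prod_ky_k(g_{k,-3}).
$$
Since $g$ is arbitrary, the normal closure of $x_{12}(1)$ in $H$ normalizes $F$. Being normal in $H$,
it normalizes all $H$-conjugates of $F$, and by Lemma~\ref{closure} it contains $F$.
Thus \emph{$F$ normalizes $X$}.

Put $I=\{a\in R\mid x_{12}(a)\in X\}$. By~\eqref{R1} this is an $S$-module. Let $y=y_k(c)$ and
$i,j\ne\pm k$. The commutator
$$
[y,x_{kj}(1)]=s(e_k,ye_j)\,s(e_k,e_j)
$$
lies in $X\cap U_k$, and the parameter of its factor $x_{k,-i}$ is~\eqref{y}. By Lemma~\ref{radical},
$$
c\,\Delta(f_i,f_j,f_k)\in I.
$$
This inclusion holds for \emph{all} $i,j,k$. Indeed, $\Delta$ is alternating, and among three distinct
indices there is always one that is not opposite to either of the others. Consequently, by
Lemma~\ref{entries},
$$
1=\Delta(e_{-1},e_{-2},e_{-3})
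=\sum_{i,j,k}\bigl(g_{i,-1}\,g_{j,-2}\bigr)\cdot g_{k,-3}\,\Delta(f_i,f_j,f_k)\in SI=I.
$$
So $x_{12}(1)\in X$, and Lemma~\ref{closure} gives $F\le{}^gF$. This holds for every $g\in H$,
as required.
\end{proof}

\section{Isogeny from the symplectic group}\label{sec:isogeny}

Let $G$ be any Chevalley--Demazure group scheme of type $B_l$ or $C_l$ over $\FF$. We use two standard
facts, see~\cite[Chapters~14 and~15]{Waterhouse}. A homomorphism of smooth affine algebraic groups over
$\FF$ that is surjective on $\overline{\mathbb F}_2$-points is faithfully flat. A homomorphism that
kills the kernel of a faithfully flat homomorphism factors through it.

For $B_l$ the next lemma is a weak form of the existence of Chevalley's special isogeny,
compare~\cite[\S3]{NS}. We do not need to know the exponents.

\begin{lem}\label{isogeny}
There are a homomorphism $\theta\colon\Sp_{2l}\to G$ and integers $m,n\ge1$ such that:
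\begin{enumerate}
\item $\theta(x_{ij}(a))=x_{ij}(a^m)$ and $\theta(x_i(a))=x_i(a^n)$;
\item every $g\in G(R)$ lies in $\theta\bigl(\Sp_{2l}(R')\bigr)$ for some ring $R'\supseteq R$.
\end{enumerate}
\end{lem}

\begin{proof}
For $C_l$ take the canonical map, with $m=n=1$.

For $B_l$, the submodule $Re_0$ is the radical of the polar form on $V\oplus Re_0$. The action on the
quotient defines a homomorphism $\psi\colon G\to\Sp_{2l}$. It sends $x_{ij}(a)$ to $x_{ij}(a)$ and,
by~\eqref{orth}, $x_i(a)$ to $x_i(a^2)$. Both groups of $\overline{\mathbb F}_2$-points are simple and
generated by root elements, so $\psi$ is bijective on them. Hence $\psi$ is faithfully flat, and the
augmentation ideal of the affine algebra of its kernel is nilpotent. So this kernel is killed by a
power $\Fr^r$, $r\ge1$, of the Frobenius endomorphism of $G$, and $\Fr^r=\theta\circ\psi$ for
some~$\theta$. Every $a$ is a square in some extension ring, so (1) holds with $m=2^r$ and $n=2^{r-1}$.

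In both cases $\theta$ is surjective on $\overline{\mathbb F}_2$-points by (1), and so is faithfully
flat. Regard $g$ as a homomorphism $\FF[G]\to R$ and put $R'=R\otimes_{\FF[G]}\FF[\Sp_{2l}]$. This ring
is faithfully flat over $R$, and so contains $R$. The natural map $\FF[\Sp_{2l}]\to R'$ is a preimage
of $g$.
\end{proof}

\section{Steinberg group}\label{sec:St}

\begin{prop}[Lavrenov~\cite{Lav}]\label{central}
The group $K_2=K_2(C_l,R)$ is central in $\St(C_l,R)$.
\end{prop}

\begin{proof}
Let $Z$ be the intersection of $K_2$ with the center. Define $U_k\le\St(C_l,R)$ by~\eqref{U}, and let
$L_k$ be generated by the root elements whose indices differ from $\pm k$. Then $L_k$ normalizes
$U_{\pm k}$; put $P_k=U_kL_k$. If $u\in U_k$ and $\pi(u)$ fixes $e_{-k}$, then $u=1$. Hence
$P_k\cap K_2$ lies in $L_k$ and centralizes $U_k$ and $U_{-k}$. These two subgroups generate
$\St(C_l,R)$ by~\eqref{gen}, so $P_k\cap K_2\le Z$.

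From now on we work in $\Gamma=\St(C_l,R)/Z$, keeping the same notation. Here
\begin{equation}\label{check}
\text{\emph{a relation between elements of one $P_k$ holds as soon as it holds for their matrices.}}
\end{equation}
We shall lift the transvections $t_w(1)$ to $\Gamma$ in a way compatible with conjugation.

\smallskip
\emph{Rank two.} Let $i,j,k$ be distinct positive indices. Put $V_i=Re_i+Re_{-i}$, and let
$\Gamma_{ij}\le P_k\cap P_{-k}$ be generated by the root elements with indices in $\{\pm i,\pm j\}$.
Let $u\in V_i$ and $v=be_j+ce_{-j}\in V_j$. By~\eqref{ss} the matrix $s(e_{\pm j},u)$ lifts to
$U_{\pm j}\cap\Gamma_{ij}$. Since $t_{e_j+u}(a)={}^{s(e_{-j},u)}x_j(a)$, formula~\eqref{tt} shows that
$t_u(a)$ lifts to $\Gamma_{ij}$. Hence so does
\begin{equation}\label{three}
s(u,v)=s(e_j,bu)\,s(e_{-j},cu)\,t_u(bc).
\end{equation}
The lifts of $t_u(a)$ and $s(u,v)$ to $\Gamma_{ij}$ are unique by~\eqref{check}. Denote them by
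$\tau_u(a)$ and $\sigma(u,v)=\sigma(v,u)$. They have the following properties.
\begin{itemize}
\item[(a)] \emph{$\tau_u(a)$ centralizes $\Gamma_{jk}$ and does not depend on $j$.}
The first claim follows from~\eqref{check}, since each generator of $\Gamma_{jk}$ lies in $P_k$ or
$P_{-k}$. The second follows from the first, since a Weyl element in $\Gamma_{jk}$ conjugates
$\Gamma_{ij}$ to $\Gamma_{ik}$.
\item[(b)] \emph{$\sigma(u,v)$ commutes with $\sigma(u,v')$ for $v'\in V_k$.}
Indeed, $\sigma(u,v')\in P_j\cap P_{-j}$, while the lift of each factor in~\eqref{three} lies in $P_j$
or $P_{-j}$. So~\eqref{check} applies again.
\end{itemize}

\smallskip
\emph{Arbitrary vectors.} For $w=w^1+\dots+w^l$ with $w^i\in V_i$ put
$$
T(w)=\prod_i\tau_{w^i}(1)\prod_{i<j}\sigma(w^i,w^j).
$$
Any two factors commute: either they lie in one $\Gamma_{ij}$ and their matrices commute, or they are
covered by (a) or (b), or they lie in $\Gamma_{ij}$ and $\Gamma_{km}$ with four distinct indices.
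Writing $xw$ for $\pi(x)w$, we claim that
\begin{equation}\label{equiv}
{}^xT(w)=T(xw)\quad\text{for all }x\in\Gamma.
\end{equation}
It suffices to treat root elements, and by symmetry we may take $x=x_{12}(c)$ or $x_1(c)$.
Then $x\in\Gamma_{12}\cap P_1\cap P_2$. The factors of $T(w)$ that involve neither $w^1$ nor $w^2$
commute with $x$. The product $\tau_{w^1}(1)\tau_{w^2}(1)\sigma(w^1,w^2)$ is the unique lift of
$t_{w^1+w^2}(1)$ to $\Gamma_{12}$, so it transforms as required. To deal with the remaining factors,
fix $u=w^k$ with $k\ge3$, and for $v\in V_1\oplus V_2$ put
$$
\ph(v,a)=\sigma(u,v^1)\,\sigma(u,v^2)\,\tau_u(a).
$$
This is a lift of $s(u,v)t_u(a)$, and we must show that ${}^x\ph(v,a)=\ph(xv,a)$. By (a), (b), and
formula~\eqref{ss} applied inside $\Gamma_{1k}$ and $\Gamma_{2k}$,
$$
\ph(v,a)\,\ph(v',a')=\ph\bigl(v+v',\,a+a'+(v,v')\bigr).
$$
Since $x$ preserves the form, it is enough to consider $v\in V_1$ and $v\in V_2$. If $v\in V_1$, then
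$xv\in V_1+Re_2$. So $x$, $\ph(v,a)$ and $\ph(xv,a)$ all lie in $P_2$, and~\eqref{check} applies.
If $v\in V_2$, then $xv\in V_2+Re_1$ and they all lie in $P_1$. This proves~\eqref{equiv}.

\smallskip
\emph{Conclusion.} By~\eqref{equiv}, $K_2/Z$ centralizes $T(e_1)=x_1(1)$ and all its conjugates.
These generate $\Gamma$ by~\eqref{R2} and Lemmas~\ref{separate} and~\ref{closure}. So for
$\kappa\in K_2$ the map $g\mapsto[\kappa,g]$ takes $\St(C_l,R)$ to the central subgroup $Z$, and is
therefore a homomorphism. It is trivial because $\St(C_l,R)$ is perfect.
\end{proof}

\section{Intermediate subgroups}\label{sec:main}

\begin{thm}[Nuzhin--Stepanov {\cite[Theorem~4.1]{NS}}]\label{main}
Suppose that $K\subseteq R$ are commutative $\FF$-algebras and that $\Phi$ is $B_l$ or $C_l$ with
$l\ge3$. Let the weight lattice be arbitrary.
\begin{enumerate}
\item If\/ $\E(\Phi,K)\le H\le\GG(\Phi,R)$, then exactly one admissible pair $\Lambda$ of type $\Phi$
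satisfies
$$
\E(\Phi,\Lambda)\le H\le N_{\GG(\Phi,R)}\bigl(\E(\Phi,\Lambda)\bigr).
$$
\item If $H\le\St(C_l,R)$ contains the image of\/ $\St(C_l,K)$, then exactly one admissible pair
$\Lambda$ of type $C_l$ satisfies
$$
\St(C_l,\Lambda)\le H\le N_{\St(C_l,R)}\bigl(\St(C_l,\Lambda)\bigr).
$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $D\le H$. Let $\Lambda$ be the level of $H$, which is admissible by Lemma~\ref{level},
and put $F=\E(\Phi,\Lambda)\le H$. Given $g\in H$, use Lemma~\ref{isogeny} to find $R'\supseteq R$ and
$g'\in\Sp_{2l}(R')$ with $\theta(g')=g$. The preimage $H'$ of $H$ in $\Sp_{2l}(R')$ contains $g'$ and
all $x_\alpha(1)$. By Proposition~\ref{Sp}, ${}^{g'}x_{12}(1)$ is a product of root elements that
belong to $H'$. Applying $\theta$, we see that ${}^gx_{12}(1)$ is a product of root elements that
belong to $H$. Their parameters lie in $R$, because each $x_\alpha$ is a closed embedding. Thus
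${}^gx_{12}(1)\in F$ for all $g\in H$. So the normal closure of $x_{12}(1)$ in $H$ is contained in $F$,
and by Lemma~\ref{closure} it equals $F$. Hence $F$ is normal in $H$.

Let $\Lambda'$ be another admissible pair with the stated property. Then $\Lambda'\subseteq\Lambda$
componentwise, by the definition of the level. The group $\E(\Phi,\Lambda')$ contains $x_{12}(1)$ and
is normalized by $F$, so it contains $F$ by Lemma~\ref{closure}. Lemma~\ref{closed} now gives
$\Lambda\subseteq\Lambda'$.

(2) Let $\Lambda$ be the level of $\pi(H)$ and put $F=\St(C_l,\Lambda)$. By (1), $FK_2$ is a normal
subgroup of $HK_2$. Since $K_2$ is central (Proposition~\ref{central}) and $F$ is perfect
(Lemma~\ref{closure}), we have $F=[FK_2,FK_2]$. Therefore $F$ is normalized by $H$ and is contained in
$[HK_2,HK_2]=[H,H]\le H$. Uniqueness follows from (1) on applying $\pi$.
\end{proof}

\begin{rem}
A.~Lavrenov, S.~Sinchuk and E.~Voronetsky~\cite{LSV} have shown that $K_2(\Phi,R)$ is central in
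$\St(\Phi,R)$ for every commutative ring and every irreducible $\Phi$ of rank at least~3. With their
theorem in place of Proposition~\ref{central}, the proof of (2) applies to $\St(B_l,R)$ as well,
as anticipated in~\cite[\S1]{NS}.
\end{rem}

\end{document}
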